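\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\def\eref#1{$(\ref{#1})$}
\def\sref#1{\S$\ref{#1}$}
\def\lref#1{Lemma~$\ref{#1}$}
\def\tref#1{Theorem~$\ref{#1}$}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\GH{\mathrm{GH}}

\title{Elations of Finite Projective Planes\\ and Orthogonal Orthomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group of order $n$ has at most $n-2$ mutually orthogonal
orthomorphisms. A group that attains this bound acts by elations on a
projective plane of order $n$, and is expected to be elementary abelian.
We find a restriction on a single elation of an arbitrary finite plane.
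If $n$ is odd, $k\ge2$ and $p^k$ is the highest power of the prime $p$
dividing $n$, then no plane of order $n$ has an elation of order $p^k$.
Hence a group of odd order $n$ with a cyclic Sylow subgroup of composite
order misses the bound $n-2$ by $\Omega(n^{1/3})$. We also obtain a new
non-existence theorem for generalised Hadamard matrices. All three
results come from constructing a self-dual code of length $n$.

\medskip

\noindent Keywords: orthomorphism, projective plane, elation,
generalised Hadamard matrix, self-dual code.
\end{abstract}

\section{Introduction}

An \emph{orthomorphism} of a finite group $G$ is a permutation $\theta$
of $G$ for which $x\mapsto x^{-1}\theta(x)$ is also a permutation. Two
orthomorphisms $\theta,\phi$ are \emph{orthogonal} if
$x\mapsto\phi(x)^{-1}\theta(x)$ is a permutation. Let $\omega(G)$ be the
largest size of a set of mutually orthogonal orthomorphisms of $G$. If
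$|G|=n>1$ then $\omega(G)\le n-2$, and a set of size $n-2$ is
\emph{complete}. The maps $x\mapsto ax$ with $a\notin\{0,1\}$ form a
complete set for the additive group of $\F_q$.

Allsop and Wanless \cite{AW21} determined the extremal behaviour of
individual orthomorphisms of $\F_q$, namely their largest degree and
their least Hamming distance. The chief use of orthomorphisms is to build
orthogonal Latin squares, and a central problem there is whether any
groups other than the additive groups of fields have complete sets (see
\cite{Eva18}). The classical obstruction is due to Hall and Paige
\cite{HP55}.

\begin{thm}\label{t:HP}
A finite group with a non-trivial cyclic Sylow $2$-subgroup has no
orthomorphism.
\end{thm}

Our aim is an analogue of \tref{t:HP} for odd primes, and its natural
setting is geometric. An \emph{elation} of a projective plane is a
collineation that fixes every point of some line $L$ (the \emph{axis})
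and every line through some point $P\in L$ (the \emph{centre}). A
non-identity elation fixes no other points or lines, so its order divides
the order of the plane. A complete set for $G$ is equivalent to a plane of
order $|G|$ in which $G$ is the group of elations with a given centre and
axis. If a finite plane has non-identity elations with the same axis and
different centres, then the elations with that axis form an elementary
abelian group \cite{Dem68}. Much less is known when there is only one
centre.

Hughes \cite{Hug57} gave conditions of Bruck--Ryser type for a plane to
have an elation of a given prime order, and de Launey \cite{dL84} gave
related conditions for generalised Hadamard matrices. These do not
distinguish between groups of the same prime power order. Stronger
conclusions have needed a much larger abelian collineation group, of order
$n^2$ in \cite{BJS02} and of order $n(n-1)$ in \cite{JdR02,LS26}. Our
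first result assumes nothing beyond the elation itself.

\begin{thm}\label{t:elation}
Let $p$ be a prime, and suppose that $n=p^kr$ where $k\ge2$ and
$p\nmid r$. If a projective plane of order $n$ has an elation of order
$p^k$, then $n$ is even. If moreover $p\equiv3\bmod4$, then $4\mid n$.
\end{thm}

For example, no plane of order $18$, $63$ or $225$ has an elation of order
$9$. In a plane of odd cube-free order, every elation has square-free
order. In particular, for odd $p$, every non-identity elation of a plane
of order $p^2$ has order $p$.

Our second result is the promised analogue of \tref{t:HP}. The group need
not be abelian, and its other Sylow subgroups are unrestricted.

\begin{thm}\label{t:orth}
There is an absolute constant $c>0$ with the following property. If a
group $G$ of odd order $n$ has a cyclic Sylow $p$-subgroup of order at
least $p^2$ for some prime $p$, then
\[
\omega(G)<n-2-cn^{1/3}.
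\]
\end{thm}

Thus, if a group of odd cube-free order has a complete set, then all of
its Sylow subgroups are elementary abelian.

A \emph{generalised Hadamard matrix} $\GH(G,\lambda)$ is a square matrix
$(h_{ax})$ of order $\lambda|G|$, with entries in $G$, such that for any
distinct rows $a,b$ the quotients $h_{bx}^{-1}h_{ax}$ cover each element of
$G$ exactly $\lambda$ times. Complete sets of orthomorphisms correspond to
$\lambda=1$. Our last main result is:

\begin{thm}\label{t:GH}
Suppose that $G$ has a cyclic Sylow $p$-subgroup of order at least $p^2$,
and that $p\nmid\lambda$. If a $\GH(G,\lambda)$ exists, then $\lambda|G|$
is even. If moreover $p\equiv3\bmod4$, then $4$ divides $\lambda|G|$.
\end{thm}

For instance, there is no $\GH(G,2)$ over the cyclic group of order $9$,
although there is one over the additive group of $\F_9$ \cite{Jun79}.

These results fall short of showing that only elementary abelian groups
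have complete sets. The proof needs an element that generates a whole
Sylow subgroup.

The proof combines two known tools. The first is the use of elementary
divisors to produce mutually dual codes, which was developed for symmetric
designs by Lander \cite{Lan83}; see \cite{HLMT10} for an application to
generalised Hadamard matrices. The second is the observation behind Ma's
lemma \cite{Ma85}, that divisibility by $p$ at a faithful character of a
cyclic $p$-group gives information about a quotient group. To our
knowledge they have not been played against each other as they are here.

In \sref{s:code} we construct a self-dual code from a symmetric net with a
suitable automorphism. The main results are deduced in \sref{s:proofs},
and \sref{s:conclude} discusses the hypotheses and what remains to be done.

\section{Self-dual codes from symmetric nets}\label{s:code}

By a \emph{symmetric net} with parameters $(n,u)$ we mean a set $X$ of $nu$
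\emph{points} together with $n$ partitions of $X$, called \emph{classes}.
Each class consists of $u$ \emph{blocks} of size $n$, and any two blocks
from different classes must meet in exactly $\lambda=n/u$ points. A
\emph{shift} is a permutation $\sigma$ of $X$ that permutes the blocks
within each class, and for which $\langle\sigma\rangle$ acts semiregularly
on points and on blocks. The order of a shift therefore divides $u$.

Vectors are rows throughout. For a subspace $D$ of $\F_p^n$, we write
$D^\perp$ for its dual under the standard dot product. We call $D$ a
\emph{self-dual code} if $D=D^\perp$. This section is devoted to the
following result.

\begin{thm}\label{t:net}
Suppose that a symmetric net with parameters $(n,u)$ has a shift $\sigma$
of order $q=p^k$, where $p$ is prime, $k\ge2$ and $p\nmid n/q$. Then
$\F_p^n$ contains a self-dual code.
\end{thm}

We fix such a net and shift, and put $r=u/q$ and $m=nr$. Since
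$n/q=\lambda r$, the hypotheses give
\begin{equation}\label{e:hyp}
p^2\mid n,\qquad p\nmid\lambda,\qquad p\nmid r.
\end{equation}
We will define a subspace $\overline Z$ of $\F_p^m$. A faithful character
of $\langle\sigma\rangle$ shows that $\overline Z$ is large, while passing
to the quotient by the subgroup of order $p$ shows that a projection of
$\overline Z$ is small. Comparing the two bounds produces the code.

\subsection{The orbit matrix}

Let $\Z_p$ denote the ring of $p$-adic integers, and let
\[
R=\Z_p[z]/(z^q-1),\qquad N=1+z+\dots+z^{q-1}\in R.
\]
Note that $fN=f(1)N$ for all $f\in R$. Let $f\mapsto f^*$ be the
automorphism of $R$ given by $z\mapsto z^{-1}$. For a matrix or vector $A$
over $R$, we obtain $A^*$ by applying this map to the entries and
transposing.

The group $\langle\sigma\rangle$ has $m$ orbits on points and $m$ orbits
on blocks. Choose representatives $x_1,\dots,x_m$ and $B_1,\dots,B_m$ for
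them. Each class contains exactly $r$ of the blocks $B_i$. Define the
$m\times m$ matrix $M$ over $R$ by
\[
M_{ij}=\sum_{\substack{0\le t<q\\ \sigma^t(x_j)\in B_i}}z^t .
\]
Let $T$ be the $m\times n$ matrix whose entry $T_{ia}$ is $1$ if $B_i$
belongs to the $a$-th class, and $0$ otherwise. Then
\begin{equation}\label{e:TT}
T^{\top}T=rI_n.
\end{equation}
Finally, let $U=J_n-I_n$, where $J_n$ is the all-ones matrix. As
$\det U=(-1)^{n-1}(n-1)$ and $p\mid n$, the matrix $U$ is invertible
modulo $p$.

\begin{lem}\label{l:gram}
We have $MM^*=nI_m+\lambda N\,TUT^{\top}$.
\end{lem}

\begin{proof}
The coefficient of $z^s$ in $(MM^*)_{ii'}$ counts the pairs $(j,t)$ with
$\sigma^t(x_j)\in B_i$ and $\sigma^{t-s}(x_j)\in B_{i'}$. Every point is
$\sigma^t(x_j)$ for exactly one pair $(j,t)$, so this coefficient is
$|B_i\cap\sigma^s(B_{i'})|$.

If $B_i$ and $B_{i'}$ are in different classes, then the coefficient is
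$\lambda$ for every $s$. If they are in the same class, then $B_i$ and
$\sigma^s(B_{i'})$ are disjoint unless $i=i'$ and $s\equiv0\bmod q$, in
which case the coefficient is $n$. It remains to note that
$(TUT^\top)_{ii'}$ is $1$ when the two classes differ, and $0$ when they
coincide.
\end{proof}

\subsection{A faithful character}

Let $\zeta$ be a primitive $q$-th root of unity, and let $\OO=\Z_p[\zeta]$.
This is a discrete valuation ring with maximal ideal $(1-\zeta)$ and
residue field $\F_p$. Evaluation at $\zeta$ maps $R$ onto $\OO$, and its
kernel is generated by the cyclotomic polynomial
\[
\Phi=1+z^{q/p}+z^{2q/p}+\dots+z^{(p-1)q/p}.
\]
The map $*$ induces the automorphism $\zeta\mapsto\zeta^{-1}$ of $\OO$,
which preserves the valuation and acts trivially on the residue field. We
use a bar for reduction to $\F_p$. Thus, for $v\in R^m$, the vector
$\overline v\in\F_p^m$ is both $v(1)$ modulo $p$ and $v(\zeta)$ modulo
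$1-\zeta$.

Put $H=M(\zeta)$. Since $N(\zeta)=0$, \lref{l:gram} gives $HH^*=nI_m$.
Define
\[
Z=\{v\in R^m: v(\zeta)H\in p\OO^m\},\qquad
\overline Z=\{\overline v:v\in Z\}.
\]
Then $Z$ is a submodule of $R^m$, and $\overline Z$ is a subspace of
$\F_p^m$. As $R$ maps onto $\OO$, the space $\overline Z$ contains the
reduction of every $\alpha\in\OO^m$ that satisfies $\alpha H\in p\OO^m$.

\begin{lem}\label{l:large}
We have $\overline Z^{\perp}\subseteq\overline Z$.
\end{lem}

\begin{proof}
Write $H=A\Delta B$ in Smith normal form, where $A,B\in\mathrm{GL}_m(\OO)$
and $\Delta$ is diagonal with non-zero entries $\delta_1,\dots,\delta_m$.
Let $\alpha_i$ be the $i$-th row of $A^{-1}$, and let $\beta_i$ be the
$i$-th row of $A^*$. The identity $A^{-1}(A^*)^*=I_m$ shows that
$\overline\alpha_1,\dots,\overline\alpha_m$ and
$\overline\beta_1,\dots,\overline\beta_m$ are dual bases of $\F_p^m$.

From $H=n(H^*)^{-1}$ we obtain
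\[
A^{-1}H=\Delta B,\qquad A^*H=n(\Delta^*)^{-1}(B^*)^{-1}.
\]
Hence $\alpha_iH\in\delta_i\OO^m$ and $\beta_iH\in(n/\delta_i^*)\OO^m$.
Let $E=\{i:\delta_i\in p\OO\}$. If $i\in E$, then
$\overline\alpha_i\in\overline Z$. If $i\notin E$, then $\delta_i^*$ has
smaller valuation than $p$. Since $p^2\mid n$, it follows that
$n/\delta_i^*\in p\OO$, and so $\overline\beta_i\in\overline Z$.

Now let $w\in\overline Z^\perp$, and expand it as
$w=\sum_i(w\cdot\overline\alpha_i)\overline\beta_i$. The terms with $i\in E$
vanish, and all other terms lie in $\overline Z$.
\end{proof}

\subsection{The quotient by the subgroup of order $p$}

The vectors of $Z$ were defined by a condition at a faithful character.
We now evaluate the same vectors in the ring
\[
S=\Z_p[z]/(z^{q/p}-1),
\]
where the second term of \lref{l:gram} survives.

\begin{lem}\label{l:small}
For all $v,w\in Z$ we have
$(\overline vT)\,U\,(\overline wT)^{\top}=0$ in $\F_p$.
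\end{lem}

\begin{proof}
Let $\rho:R\to S$ be the natural map. It commutes with $*$, and it
satisfies
\[
\rho(\Phi)=p,\qquad \rho(N)=pN_1,\quad\text{where }
N_1=1+z+\dots+z^{q/p-1}.
\]
By the definition of $Z$, every entry of $vM$ and of $wM$ lies in the
ideal $(p,\Phi)$ of $R$. The map $\rho$ sends this ideal into $pS$.
Therefore
\begin{equation}\label{e:psq}
\rho(vMM^*w^*)\in p^2S.
\end{equation}
On the other hand, \lref{l:gram} gives
\[
vMM^*w^*=n\,vw^*+\lambda\gamma N,\qquad\text{where }
\gamma=v(1)\,TUT^\top w(1)^\top\in\Z_p.
\]
As $p^2\mid n$, it follows from \eref{e:psq} that
$p\lambda\gamma N_1\in p^2S$. The ring $S$ is a free $\Z_p$-module with
basis $1,z,\dots,z^{q/p-1}$, so comparing constant terms shows that
$p\mid\lambda\gamma$. By \eref{e:hyp}, we conclude that $p\mid\gamma$.
\end{proof}

\subsection{The code}

\begin{proof}[Proof of \tref{t:net}]
Let $D=\{yT:y\in\overline Z\}\subseteq\F_p^n$. By \lref{l:small}, the
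space $D$ is totally isotropic for the non-degenerate bilinear form with
matrix $U$. Hence $\dim D\le n/2$.

Let $x\in D^\perp$. For every $y\in\overline Z$ we have
$(xT^\top)\cdot y=x\cdot(yT)=0$. Thus $xT^\top\in\overline Z^\perp$, and
\lref{l:large} shows that $xT^\top\in\overline Z$. By \eref{e:TT},
\[
rx=(xT^\top)T\in D.
\]
Since $p\nmid r$, we have $x\in D$. Therefore $D^\perp\subseteq D$. As
$\dim D^\perp=n-\dim D\ge\dim D$, we must have $D=D^\perp$.
\end{proof}

The numerical consequences of having a self-dual code are standard.

\begin{lem}\label{l:selfdual}
If $\F_p^n$ contains a self-dual code, then $n$ is even. If moreover
$p\equiv3\bmod4$, then $4\mid n$.
\end{lem}

\begin{proof}
A self-dual code has dimension $n/2$, so $n$ is even. Extend a basis of
the code to a basis of $\F_p^n$. The Gram matrix of this basis has the form
$\left(\begin{smallmatrix}0&Y\\Y^\top&W\end{smallmatrix}\right)$, with
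determinant $(-1)^{n/2}(\det Y)^2$. The determinant of the Gram matrix of
any basis is a non-zero square. Hence $(-1)^{n/2}$ is a square in $\F_p$,
which forces $n/2$ to be even when $p\equiv3\bmod4$.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

It remains to locate a symmetric net and a shift in each of our three
settings.

\begin{proof}[Proof of \tref{t:elation}]
Let $\sigma$ be an elation of order $p^k$, with centre $P$ and axis $L$.
Let $X$ be the set of $n^2$ points not on $L$. For each of the $n$ points
$Q\in L\setminus\{P\}$, the $n$ lines through $Q$ other than $L$ partition
$X$. Two lines taken from different partitions meet in exactly one point
of $X$. So we have a symmetric net with parameters $(n,n)$.

Each class is preserved by $\sigma$, because $\sigma$ fixes every point of
$L$. Every non-identity power of $\sigma$ is an elation with centre $P$
and axis $L$, so it fixes no point of $X$ and no line that misses $P$.
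Hence $\sigma$ is a shift. The result follows from \tref{t:net} and
\lref{l:selfdual}.
\end{proof}

\begin{proof}[Proof of \tref{t:GH}]
Let $(h_{ax})$ be a $\GH(G,\lambda)$, of order $n=\lambda|G|$. Put
$X=\{1,\dots,n\}\times G$. For each row $a$, the sets
\[
B_{a,g}=\{(x,h_{ax}g):1\le x\le n\}\qquad(g\in G)
\]
partition $X$. If $a\ne b$, then $|B_{a,g}\cap B_{b,g'}|$ is the number of
$x$ with $h_{bx}^{-1}h_{ax}=g'g^{-1}$, which is $\lambda$. This gives a
symmetric net with parameters $(n,|G|)$.

Let $s$ generate a Sylow $p$-subgroup of $G$, of order $q\ge p^2$. The map
$(x,y)\mapsto(x,ys)$ sends $B_{a,g}$ to $B_{a,gs}$, so it is a shift of
order $q$. Also $n/q=\lambda|G|/q$ is coprime to $p$. Now apply
\tref{t:net} and \lref{l:selfdual}.
\end{proof}

The case $\lambda=1$ already shows that the groups in \tref{t:orth} have
no complete set. To obtain the stated gap we use a completion theorem. A
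\emph{net} of order $n$ and \emph{deficiency} $d$ consists of $n^2$ points
and $n+1-d$ partitions of them into lines of size $n$, such that lines
from different partitions meet exactly once. The following is a
consequence of Metsch's improvement \cite{Met91} of a theorem of Bruck
\cite{Bru63}.

\begin{thm}\label{t:metsch}
There is an absolute constant $c$, with $0<c\le1$, such that every net of
order $n$ and deficiency at most $cn^{1/3}$ can be completed to an affine
plane of order $n$ by adding lines.
\end{thm}

We also need Bruck's observation that such a completion inherits the
symmetries of the net. We include the short proof.

\begin{lem}\label{l:extend}
Suppose that a net of order $n$ and deficiency $d$ has been completed to
an affine plane, where $n>(d-1)^2$. Then every automorphism of the net is
a collineation of the plane.
\end{lem}

\begin{proof}
Call the $d$ added directions \emph{new}. An automorphism of the net maps
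an added line to a set $Y$ of $n$ points, any two of which are joined in a
new direction. Suppose that $Y$ is not a line. Given a line $\ell$ in a
new direction, choose $x\in Y\setminus\ell$. The lines joining $x$ to the
points of $Y\cap\ell$ have distinct new directions, none of which is the
direction of $\ell$. Hence $|Y\cap\ell|\le d-1$. Counting the points of
$Y$ along the $d$ added lines through one of them gives
$n\le1+d(d-2)=(d-1)^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of \tref{t:orth}]
Take $c$ from \tref{t:metsch}. Put $d=n-2-\omega(G)$, and suppose that
$d\le cn^{1/3}$. Let $\mathcal F$ consist of $\omega(G)$ mutually
orthogonal orthomorphisms, the identity map, and the constant map
$x\mapsto1$. For any distinct $f,f'\in\mathcal F$, the map
$x\mapsto f'(x)^{-1}f(x)$ permutes $G$. Hence the \emph{vertical} lines
$\{x\}\times G$, together with the lines
\[
\{(x,f(x)g):x\in G\}\qquad(f\in\mathcal F,\ g\in G),
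\]
form a net on $G\times G$ with $\omega(G)+3$ parallel classes. Its
deficiency is $d$, so by \tref{t:metsch} it can be completed to an affine
plane.

Let $s$ generate a cyclic Sylow $p$-subgroup of $G$ of order $p^k$, where
$k\ge2$. The map $\sigma:(x,y)\mapsto(x,ys)$ is an automorphism of the
net. By \lref{l:extend}, it induces a collineation of the projective
completion of the affine plane. This collineation fixes the line at
infinity and all vertical lines, so it fixes every line through the
vertical point at infinity. A collineation with a centre also has an axis
\cite{Dem68}. As $\sigma$ fixes no affine point, its axis is the line at
infinity, which contains the centre. Thus $\sigma$ is an elation of order
$p^k$ of a plane of odd order $n$, and $p\nmid n/p^k$. This contradicts
\tref{t:elation}.
\end{proof}

\section{Concluding remarks}\label{s:conclude}

We have shown that in a plane of odd order $n$, an elation whose order is
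the full $p$-part of $n$ has order at most $p$. Unlike \tref{t:HP}, this
obstruction is global. \lref{l:large} depends on $M$ being square, so it
uses every line that misses the centre.

None of the hypotheses on $G$ and $\lambda$ in \tref{t:GH} can be dropped.
The additive groups of finite fields show that the Sylow subgroup must be
assumed cyclic and of order at least $p^2$. The need for $p\nmid\lambda$
is shown by the well known spread construction. Let $G$ be any $p$-group,
of order $q$. Label the one-dimensional subspaces of $\F_q^2$ as
$V_\infty$ and $V_g$ for $g\in G$. Define $f$ to be $1$ on $V_\infty$ and
$g$ on $V_g\setminus\{0\}$. Then the matrix with entries $f(x-a)$, for
$a,x\in\F_q^2$, is a $\GH(G,q)$. Its order is odd when $p$ is odd.

The following two statements are long-standing expectations in the area.
Our results confirm both for order $p^2$ with $p$ odd.

\begin{conj}\label{cj:elation}
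Every non-identity elation of a finite projective plane has prime order.
\end{conj}

\begin{conj}\label{cj:complete}
A finite group with a complete set of orthomorphisms is elementary
abelian.
\end{conj}

Among planes of odd prime power order, the first case that our method
does not reach is an elation of order $9$ in a plane of order $27$. Lemmas
\ref{l:large} and \ref{l:small} still hold there. However, $p$ then
divides $r$, so the relation $rx\in D$ in the proof of \tref{t:net} gives
no information. Finding a substitute for that step is a natural direction
for further work.

\end{document}
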